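\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[KPP fronts in variable negative curvature]{Fisher-KPP fronts in variable negative curvature: position, speeds and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fisher-KPP equation with compactly supported data on the universal cover of a closed negatively curved manifold. In the whole propagation regime we give an explicit formula, in terms of Green functions, for the time at which any point at distance $r$ is invaded, with error $O(r^{1/3}\log r)$. The speed along a ray depends on the statistics of that ray under the geodesic flow, and in a random direction the front obeys a central limit theorem. On every surface of nonconstant curvature, apart from isolated growth rates, the front is far from round: each speed in an interval occurs in a dense set of directions, and a Baire generic direction has no speed. In every dimension we prove a sharp bound for the speed of invasion and show that only symmetric spaces attain it.
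\end{abstract}

\keywords{Fisher-KPP problem; negative curvature; spreading speed; geodesic flow; rigidity}
\subjclass[2020]{35K57, 58J35, 35B40, 37D40, 53C24}
\maketitle

\section{Introduction and statement of results}

Let $X$ be the universal cover of a closed, smooth, negatively curved manifold $M$ of dimension $d\ge2$. This paper concerns the large-time behavior of the solution to
\begin{equation}\label{KPP}\tag{KPP}
u_t=\Delta u+f(u)\quad\text{in }X\times\mathbb R_+,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u_0:X\to[0,1]$ is measurable, nontrivial and compactly supported, and
\begin{equation}\tag{H$_f$}
f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad 0<f(u)\le\mu u\ \text{ in }(0,1),\qquad \mu:=f'(0).
\end{equation}
We denote by $\lambda_1>0$ the bottom of the spectrum of $-\Delta$ on $X$, and we work in the propagation regime $\mu>\lambda_1$. The front is described by the \emph{invasion time}
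\[
T(x):=\inf\{t\ge1:\ u(x,t)\ge1/2\}.
\]
The level $1/2$ plays no special role. By Lemma~\ref{growth}, $u(x,t)\le\eps$ for $1\le t\le T(x)-C_\eps$, and $u(x,t)\ge1-\eps$ for $t\ge T(x)+C_\eps$.

\medskip
\noindent{\bf The KPP problem in $\mathbb R^d$.}
In Euclidean space the front moves with speed $c_0:=2\sqrt\mu$ \cite{AW}, and it stays within bounded distance of the sphere of radius $c_0t-\frac{d+2}{c_0}\log t$ \cite{Br,Ga}. In a periodic medium there is still a speed in every direction. It is given by the Freidlin--G\"artner formula \cite{GF} and depends continuously on the direction. Other phenomena require less regular media. Nolen \cite{No} found Gaussian fluctuations of fronts in one-dimensional random media. In time-inhomogeneous media the linearized equation may predict the wrong speed, and delays of order $t^{1/3}$ appear \cite{FZ,Mal,NRR}.

\medskip
\noindent{\bf The KPP problem in $\mathbb H^d$.}
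Matano, Punzo and Tesei \cite{MPT} showed that in hyperbolic space solutions propagate when $\mu>\lambda_1$, with speed $c_*=c_0-(d-1)$. The same threshold governs hyperbolic branching Brownian motion \cite{LS}. For symmetric data, Gonz\'alez, Gonz\'alvez and Quir\'os \cite{GGQ} proved convergence to a traveling wave located at $c_*t-\frac3{c_0}\log t+\beta$. They conjectured that breaking the symmetry of the datum only turns $\beta$ into a Lipschitz function of the direction.

Hu \cite{Hu} treats reactions on $\mathbb H^d$ that are periodic in one coordinate, and there are parallel results on regular trees \cite{AMPP,Hu2}. Propagation and extinction on other manifolds are studied in \cite{Pu}, and the extreme speeds of branching random walks on free products in \cite{KKKS}. To our knowledge, not even the leading order of the front was known on $X$ when $M$ has variable curvature.

\medskip
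\noindent{\bf Objectives.}
The question behind \cite{MPT,GGQ} is how negative curvature shapes the front. We address it when the metric has no continuous symmetry, so that no reduction to one dimension is available. It turns out that breaking the symmetry of the metric, however slightly, can destroy the picture found in $\mathbb H^d$.

We write $|xy|$ for the distance and $[x,y]$ for the geodesic segment. We fix $o\in X$ and put $r=|ox|$. For $s>-\lambda_1$ let $G_s$ be the Green function of $-\Delta+s$, and set
\[
L_s:=-\log G_s,\qquad \tau_s:=\partial_sL_s,\qquad E_s:=(\mu+s)\tau_s-L_s .
\]
By convention these three functions of $(x,y)$ vanish when $|xy|<1$. Given an interval $I=[s_-,s_+]\subset(-\lambda_1,\infty)$, define
\begin{equation}\label{formula}
\cT(x):=\frac{L_{s_-}(o,x)}{\mu+s_-}+\int_{s_-}^{s_+}\max_{y\in[o,x]}E_s(o,y)\,\frac{{\rm d}s}{(\mu+s)^2}.
\end{equation}
Our first result locates the whole front.

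\begin{theorem}\label{A}
Let $\mu>\lambda_1$. For every sufficiently large compact interval $I\subset(-\lambda_1,\infty)$ there is $C$ such that
\[
-Cr^{1/3}\le T(x)-\cT(x)\le Cr^{1/3}\log r\qquad\text{for all $x\in X$ with }r\ge2 .
\]
The same holds on any Cartan--Hadamard manifold $X$ of pinched negative curvature, with no compact quotient required, if $\mu$ exceeds a constant depending only on $X$.
\end{theorem}

The linearized equation predicts the time $\max_sL_s(o,x)/(\mu+s)$. This is what \eqref{formula} gives if $y$ is restricted to the two endpoints of $[o,x]$. The interior points account for saturation on the way.

To describe the speeds, let $\gamma_v$ be the geodesic with initial unit vector $v$. Let $\cM$ be the set of probability measures on the unit tangent bundle $SM$ that are invariant under the geodesic flow, and let $m_L\in\cM$ be the Liouville measure. For $m\in\cM$ put
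\[
\Lambda_m(s):=\lim_{r\to\infty}\frac1r\int L_s(\gamma_v(0),\gamma_v(r))\dd m(v),\qquad c(m):=\min_{s>-\lambda_1}\frac{\mu+s}{\Lambda_m(s)},
\]
and let $c_-$ and $c_+$ be the minimum and the maximum of $c$ on $\cM$. We denote by $\chi(m)$ the $m$-average of the sum of the positive Lyapunov exponents. We say that $u$ has \emph{speed $c$ in the direction} $\omega\in S_oX$ if $r/T(\gamma_\omega(r))\to c$ as $r\to\infty$.

\begin{theorem}\label{B}
Let $\mu>\lambda_1$.
\begin{enumerate}
\item[(i)] If the ray $\dot\gamma_\omega$ equidistributes in $SM$ towards $m$, then $u$ has speed $c(m)$ in the direction $\omega$.
\item[(ii)] The inner and outer radii about $o$ of the set $\{u(\cdot,t)\ge1/2\}$ are $c_-t+o(t)$ and $c_+t+o(t)$.
\item[(iii)] If $c_-<c_+$, every $c\in(c_-,c_+)$ is the speed in a dense set of directions. For a residual set of directions, $r/T(\gamma_\omega(r))$ has lower limit $c_-$ and upper limit $c_+$.
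\item[(iv)] The speed is $c(m_L)$ in almost every direction. If $\omega$ is uniformly distributed, then $r^{-1/2}\big(T(\gamma_\omega(r))-r/c(m_L)\big)$ converges in law to a centered Gaussian of variance $\sigma^2\ge0$.
\item[(v)] There is $C=C(M)$ such that $|c(m)-(c_0-\chi(m))|\le C/c_0$ for all $m\in\cM$.
\end{enumerate}
\end{theorem}

By (v), the drift $d-1$ in the formula for $c_*$ becomes a sum of Lyapunov exponents in variable curvature. Our last theorem shows how special hyperbolic space is. Let $h$ be the volume entropy of $X$, and set
\[
\bar c:=\sqrt{h^2+4(\mu-\lambda_1)}-h.
\]
In $\mathbb H^d$ this number equals $c_*$.

\begin{theorem}\label{C}
{\rm(i)} For every $\mu>\lambda_1$,
\[
c_-\le\limsup_{t\to\infty}\frac1{ht}\log\operatorname{vol}\{u(\cdot,t)\ge1/2\}\le\bar c .
\]
If $X$ is a symmetric space, both inequalities are equalities. Otherwise the second one is strict.

{\rm(ii)} Suppose that $M$ is a surface of nonconstant curvature or, more generally, that $m_L$ is not the measure of maximal entropy. Then $c_-<c_+$ and $\sigma>0$ for all $\mu>\lambda_1$ outside an exceptional set. This set depends only on $M$, and it is finite or a sequence tending to $\lambda_1$.
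\end{theorem}

Several ideas in the proofs are borrowed. The representation of Green functions by H\"older potentials comes from \cite{AS,Ha,LL}. Treating an absorption term as a bounded potential, in order to apply Ancona's theory \cite{An}, is a device from elliptic equations \cite{AM}. Monotone families of exponents and the scale $r^{1/3}$ are familiar from time-inhomogeneous branching \cite{FZ,Mal}, and moments of order $1+\delta$ from \cite{Bi}. The last step in Theorem~\ref{C}(i) is the known characterization of the equality $\lambda_1=h^2/4$.

\medskip
\noindent{\bf Future perspectives.}
We do not obtain logarithmic corrections or convergence to a profile. In view of \cite{FZ} we expect the exponent $1/3$ to be optimal, but we do not prove it. Nor do we know whether the exceptional set in Theorem~\ref{C}(ii) is empty. Katok's entropy conjecture asserts that the hypothesis of that statement holds for every $M$ that is not locally symmetric.

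\medskip
\noindent{\bf Organization of the paper.}
Sections~\ref{geo} and~\ref{ana} contain the geometric and analytic tools. Section~\ref{strat} outlines the proof of Theorem~\ref{A}, and Section~\ref{det} carries it out. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{speeds} and~\ref{rig}.

\section{Geometric background}\label{geo}

The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. We write $a\asymp b$ for $\kappa b\le a\le Cb$.

\medskip
\noindent{\bf Projections and the boundary.}
When a segment $[x,y]$ is understood, $w'$ denotes its nearest point to $w$. Since triangles are thin, $w'$ lies within bounded distance of both $[w,x]$ and $[w,y]$. The Gromov product is $(x|w)_y=\frac12(|xy|+|wy|-|xw|)$. The deck group $\Gamma$ acts on the ideal boundary $\partial X$ with all orbits dense. Visual measures from different points are equivalent, by the absolute continuity of the stable foliation.

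\medskip
\noindent{\bf The geodesic flow.}
For a function $\varphi$ on unit vectors, $\int_x^y\varphi$ is its integral along $[x,y]$. A H\"older function on $SM$ is \emph{cohomologous to the constant $a$} if its mean on every closed orbit is $a$. By Liv\v sic's theorem, $\int_x^y\varphi=a|xy|+O(1)$ in that case.

Let $B(v)$ be the trace of the second fundamental form of the unstable horosphere of $v$. Then $B$ is H\"older, $\chi(m)=\int B\dd m$, and $\Delta r-B(\nabla r)\to0$ uniformly as $r\to\infty$. We use the following facts, in which $\varphi,\psi$ are H\"older and $P$ is the topological pressure.

\begin{itemize}
\item[(D1)] The measures carried by closed orbits are dense in $\cM$ \cite{Si}. Each $\psi$ has a unique equilibrium state $m_\psi$, which is ergodic and depends continuously on $\psi$. The function $q\mapsto P(\psi+q\varphi)$ is convex, with derivative $\int\varphi\dd m_{\psi+q\varphi}$. It is strictly convex unless $\varphi$ is cohomologous to a constant. One has $m_L=m_{-B}$, and $m_L$ has maximal entropy if and only if $B$ is cohomologous to a constant \cite{FH}. For surfaces this happens only in constant curvature \cite{Ka}.
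\item[(D2)] Let $\int\varphi\dd m_L=0$ and $S_r=\int_0^r\varphi(\dot\gamma_v(\rho))\dd\rho$. Under $m_L$, the variables $r^{-1/2}\max_{\rho\le r}|S_\rho|$ are tight, and $r^{-1/2}S_r$ converges in law to a centered Gaussian. The variance vanishes only if $\varphi$ is cohomologous to $0$ \cite{Ra,DP}. The same holds under any probability that is absolutely continuous with respect to $m_L$ \cite{Ea}.
\item[(D3)] Spheres of radius $r\ge1$ have area $\asymp e^{hr}$ \cite{Mar}. Moreover \cite{PPS},
\[
P(\varphi)=\lim_{R\to\infty}\frac1R\log\int_{R\le|ox|\le R+1}e^{\int_o^x\varphi}\dd x .
\]
\item[(D4)] One has $\lambda_1\le h^2/4$, with equality if and only if $X$ is symmetric. Indeed, equality forces $B$ to be constant \cite{Le}, and then $X$ is symmetric by \cite{FL,BFL,BCG}.
\end{itemize}

\medskip
\noindent{\bf Polar coordinates.}
Let $\Theta$ be the volume density in polar coordinates about $o$, so that $\Delta r=\partial_r\log\Theta$.

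\begin{lemma}\label{theta}
For each $k\ge1$, the tensors $\nabla^kr$ and $\nabla^k\log\Theta$ are bounded on $\{r\ge1\}$, uniformly in $o$.
\end{lemma}

\begin{proof}
The Hessian $A=\nabla^2r$ is bounded, kills $\partial_r$, and satisfies $A\ge\kappa$ on $\partial_r^\perp$. Differentiate $k$ times the Riccati equation $\nabla_{\partial_r}A+A^2+R(\cdot,\partial_r)\partial_r=0$ and commute derivatives. For $Z=\nabla^kA$ we get
\[
\nabla_{\partial_r}Z=-\mathcal AZ+O(1),
\]
where $\mathcal A$ is the sum of the actions of $A$ on the slots of $Z$. The remainder contains only derivatives of the curvature and lower derivatives of $A$, so it is bounded by induction.

The purely radial component of $Z$ vanishes, and $\mathcal A\ge\kappa$ on its orthogonal complement. Hence $Z$ is bounded. The equation $\partial_r\log\Theta=\operatorname{tr}A$ gives the same relation for $Z=\nabla^k\log\Theta$, whose purely radial component $\partial_r^{k-1}\operatorname{tr}A$ is bounded.
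\end{proof}

\section{Analytic preliminaries}\label{ana}

Sections~\ref{ana}--\ref{det} cover both settings of Theorem~\ref{A}. Unless otherwise stated, constants are uniform for $s$ in compact subsets of $(-\lambda_1,\infty)$.

\medskip
\noindent{\bf Green functions.}
If $p_t$ is the heat kernel, then $G_s=\int_0^\infty e^{-st}p_t\dd t$. For a potential $0\le W\le\mu$, let $G^W_s$ be the Green function of $-\Delta+s+W$. Put $g_s^W(x,y)=G_s^W(x,y)$ if $|xy|\ge1$, and $g_s^W(x,y)=1$ otherwise. Thus $g_s:=g_s^0=e^{-L_s}$. The following estimates are known, and are uniform in $W$.

\begin{itemize}
\item[(G1)] (Local theory.) $g_s^W(x,y)\asymp g_s^W(x,y_1)$ if $|yy_1|\le1$. Also $g_s^W\le CG_s^W$ and $\int_{B(x,1)}G_s^W(x,\cdot)\le C$.
\item[(G2)] (Ancona's inequality \cite{An}.) $g_s^W(x,z)\asymp g_s^W(x,y)g_s^W(y,z)$ if $y$ is within a fixed distance of $[x,z]$.
\item[(G3)] (H\"older continuity of Martin quotients, obtained by iterating the boundary Harnack principle in nested cones \cite{AS,An,Ha}.) If $|yy_1|\le1$ and $(x|w)_y\ge2$, then
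\[
\Big|\log\frac{G_s(x,y)G_s(w,y_1)}{G_s(x,y_1)G_s(w,y)}\Big|\le Ce^{-\kappa(x|w)_y}.
\]
\item[(G4)] (Agmon's estimate.) $\int g_s(x,w)^2e^{2\alpha|xw|}\dd w\le C_\alpha$ for $\alpha<\sqrt{s+\lambda_1}$.
\end{itemize}

For $|xy|\ge1$ the resolvent identity gives
\[
\tau_s(x,y)=\int q_{xy}(w)\dd w,\qquad q_{xy}(w):=\frac{G_s(x,w)G_s(w,y)}{G_s(x,y)}.
\]
By (G2), $q_{xy}(w)\asymp g_s(w,w')^2$ outside the unit balls around $x$ and $y$. Cutting $[x,y]$ into unit pieces and using (G1) and (G4), we obtain
\begin{equation}\label{q}
\kappa|xy|\le\tau_s(x,y)\le\int q_{xy}(w)e^{\kappa|ww'|}\dd w\le C|xy| .
\end{equation}

\begin{lemma}\label{pot}
{\rm(i)} The functions $L_s$ and $\tau_s$ change by at most $C$ when one argument moves by at most $1$.

{\rm(ii)} There are bounded, isometry invariant H\"older functions $F_s$ and $\partial_sF_s$ on $SX$, jointly continuous in $(s,v)$, such that
\[
L_s(x,y)=\int_x^yF_s+O(1),\qquad\tau_s(x,y)=\int_x^y\partial_sF_s+O(1).
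\]

{\rm(iii)} $0\le-\partial_s\tau_s(x,y)\le C|xy|$. Hence also $0\le-\partial_sE_s(x,y)\le C|xy|$.
\end{lemma}

\begin{proof}
Let $\Psi$ be $L_s$ or $\tau_s$. We claim that, if $|xx_1|\le1$ and $|yy_1|\le1$,
\begin{equation}\label{cross}
|\Psi(x,y)-\Psi(x,y_1)-\Psi(x_1,y)+\Psi(x_1,y_1)|\le Ce^{-\kappa|xy|}.
\end{equation}
We may assume that $|xy|$ is large. For $L_s$ the claim is (G3). For $\tau_s$, suppose first that $w'$ lies in the half of $[x,y]$ containing $x$. Then (G3) shows that $q_{xy_1}/q_{xy}$ and $q_{x_1y_1}/q_{x_1y}$ equal $1+O(e^{-\kappa|xy|})$ at $w$. For the other half, exchange the roles of $x$ and $y$. Integrating in $w$ and using \eqref{q} gives \eqref{cross}.

Moving $x$ towards $y$ in unit steps, we deduce (i). It also follows that
\[
\Psi(\gamma_v(-\rho),\gamma_v(1))-\Psi(\gamma_v(-\rho),\gamma_v(0))
\]
converges as $\rho\to\infty$, with error $O(e^{-\kappa\rho})$. By interior gradient estimates this expression is Lipschitz in $v$ with constant $Ce^{C\rho}$, so its limit is H\"older. Call the limit $F_s(v)$ when $\Psi=L_s$. By uniform convergence, the limit for $\Psi=\tau_s$ is $\partial_sF_s(v)$. If $\gamma$ parametrizes $[x,y]$, the integral of the limit along $[x,y]$ is
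\[
\int_1^{|xy|}\big[\Psi(x,\gamma(\rho+1))-\Psi(x,\gamma(\rho))\big]\dd\rho+O(1)=\Psi(x,y)+O(1),
\]
which proves (ii).

The sign in (iii) is the log-convexity of Laplace transforms. For the upper bound, note that $\partial_s\log G_s$ is bounded near the diagonal. Hence, by (i) and (ii),
\[
-\partial_s\log q_{xy}(w)=\tau_s(x,w)+\tau_s(w,y)-\tau_s(x,y)+O(1)=O(1+|ww'|).
\]
We conclude with \eqref{q}.
\end{proof}

By (ii), the functions $L_s$, $\tau_s$ and $E_s$ are additive along geodesics up to a bounded error. We use this without further mention. Next we choose the interval $I$.

\begin{lemma}\label{ends}
If $I=[s_-,s_+]$ is large enough, then for all $x,y$,
\[
E_{s_-}(x,y)\ge\kappa|xy|-C,\qquad E_{s_+}(x,y)\le-\kappa|xy|+C .
\]
In the cocompact case, $\tau_s(x,y)\ge K(s)|xy|-C_s$, where $K(s)\to\infty$ as $s\downarrow-\lambda_1$.
\end{lemma}

\begin{proof}
Since $E_s$ is monotone in $s$, it suffices to find one value of each endpoint. Comparison with exponentials of the distance gives $L_0\ge\kappa|xy|-C$ and, for $s\ge0$, $L_s\le(\sqrt s+C_0)|xy|+C_s$, where $C_0$ depends only on $X$. Therefore, for $s_+$ large,
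\[
E_{s_+}\int_0^{s_+}\frac{{\rm d}s}{(\mu+s)^2}\le\int_0^{s_+}\frac{E_s\dd s}{(\mu+s)^2}=\frac{L_{s_+}}{\mu+s_+}-\frac{L_0}\mu\le-\kappa|xy|+C .
\]
If $\mu$ is large, \eqref{q} shows that $s_-=0$ works.

In the cocompact case, $E_s\ge(\mu-\lambda_1)\tau_s-L_0$ for $s\le0$, so it is enough to prove the last assertion. We use two theorems of Ledrappier and Lim \cite{LL}. First, (G2) with $W=0$ is uniform for $s\in[-\lambda_1,0]$. Second, $t^{3/2}e^{\lambda_1t}p_t(x,y)$ has a finite positive limit. The latter implies that $G_{-\lambda_1}$ is finite, while $\int g_{-\lambda_1}(x,w)^2\dd w=\infty$.

Let $\Sigma(v)$ be the set of points at distance more than $1$ from $\gamma_v(0)$ whose projection on $\gamma_v$ lies in $\gamma_v((0,1))$. It contains a neighborhood of a point of $\partial X$, so finitely many of its $\Gamma$-translates cover $X$ up to a compact set. By Harnack's inequality,
\[
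\int_{\Sigma(v)}g_s(\gamma_v(0),w)^2\dd w\uparrow\infty\qquad\text{as }s\downarrow-\lambda_1 .
\]
These integrals are lower semicontinuous in $v\in SM$, so the divergence is uniform. Now integrate the bound $q_{xy}(w)\ge\kappa g_s(w,w')^2$ over the disjoint sets $\Sigma(\dot\gamma(k))$, $0\le k\le|xy|-1$, where $\gamma$ parametrizes $[x,y]$.
\end{proof}

\noindent{\bf Local growth.}
Let $D$ be a ball containing the support of $u_0$. Multiples of $e^{(\mu+s)t}\int_DG_s(x,\cdot)$ are supersolutions of the linearized equation, whence
\begin{equation}\label{lin}
u(x,t)\le Ce^{(\mu+s)t}g_s(o,x).
\end{equation}
In the other direction we have the usual hair-trigger effect.

\begin{lemma}\label{growth}
Let $t\ge1$ and $u(x,t)\ge\eps$, with $0<\eps\le1/2$. Then $u(\cdot,t+1)\ge\kappa\eps$ on $B(x,1)$ and $T(x)\le t+C\log(1/\eps)$. Moreover, $u(x,t')\ge1-\eps$ for all $t'\ge t+C_\eps$.
\end{lemma}

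\begin{proof}
The first claim is the parabolic Harnack inequality. There are $R,\eta>0$ such that every ball of radius $R$ has first Dirichlet eigenvalue at most $\mu-2\eta$. This follows from cocompactness or, for large $\mu$, from bounded geometry.

Let $\varphi$ be the first eigenfunction of $B(x,R)$, with $\max\varphi=1$. For some fixed $\delta_0>0$, the function $\min\{\delta e^{\eta t},\delta_0\}\varphi$ is a subsolution for every $\delta>0$. By Harnack's inequality, after a time $C\log(1/\eps)$ the value $u(x,\cdot)$ stays forever above a fixed $\delta_1>0$. Repeating the argument, after a further time $C_{R'}$ the same holds throughout $B(x,R')$.

Finally, let $y'=f(y)$ with $y(0)=\delta_1$, counting time from any later moment. Then $y-u\le e^{Ct}e^{t\Delta}\mathbf 1_{X\setminus B(x,R')}$. We first choose $t$ so that $y(t)$ is close to $1$, and then $R'$ so that the right-hand side is small at $x$.
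\end{proof}

\section{Position of the front: Strategy of the proof of Theorem~\ref{A}}\label{strat}

\noindent\underline{1. Transport of exponential tails.}
A tail $e^{(\mu+s)t}$ travels from $y$ to $z$ with a delay of at least $L_s(y,z)/(\mu+s)$. Since $u\le1$, an upper bound with exponent $s$ implies one with any smaller exponent. Every subdivision of $[o,x]$ with nonincreasing exponents thus bounds $T$ from below.

\noindent\underline{2. The optimal subdivision.}
The best place to lower the exponent through the value $s$ is where $E_s(o,\cdot)$ is maximal. This leads to \eqref{formula}, and about $r^{1/3}$ pieces suffice.

\noindent\underline{3. Following the subdivision.}
At exponent $s$, mass goes from $y$ to $z$ in a time close to $\tau_s(y,z)$, and is multiplied by about $e^{E_s(y,z)}$. Along the optimal subdivision the accumulated factor never exceeds $e^{Cr^{1/3}}$, and its final value is at least $e^{-Cr^{1/3}}$. A small enough mass therefore reaches $x$ without feeling the nonlinearity. It then grows to order one in a time $O(r^{1/3}\log r)$.

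\section{Position of the front: Details of the proof of Theorem~\ref{A}}\label{det}

Fix $I$ as in Lemma~\ref{ends}. We may assume that $r=|ox|$ is large. Put $n=\lceil r^{1/3}\rceil$.

\subsection{Transport of exponential tails}

\begin{lemma}\label{chain}
Let $o=y_0,y_1,\dots,y_N=x$ lie in this order on $[o,x]$, and let $s_1\ge\dots\ge s_N$ belong to $I$. Then
\[
T(x)\ge\sum_{j=1}^N\frac{L_{s_j}(y_{j-1},y_j)}{\mu+s_j}-CN .
\]
\end{lemma}

\begin{proof}
Put $\theta=\mu+s$ and $U_s=\int_0^\infty e^{-\theta t}u(\cdot,t)\dd t$. Comparison with the linearized equation shows that $U_s\in L^2(X)$. Moreover,
\[
(-\Delta+s+W)U_s=u_0,\qquad W:=\frac1{U_s}\int_0^\infty e^{-\theta t}\big(\mu u-f(u)\big)\dd t\in[0,\mu].
\]
Hence $U_s=G_s^Wu_0\asymp g_s^W(o,\cdot)$. Define $T_s=-\theta^{-1}\log U_s$. From (G2) and $g_s^W\le g_s$ we get
\begin{equation}\label{step}
T_s(z)\ge T_s(y)+L_s(y,z)/\theta-C\qquad\text{for }y\in[o,z].
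\end{equation}

Now let $s'\le s$ and $\theta'=\mu+s'$. Split the integral defining $U_{s'}$ at $t=T_s$, and use $u\le1$ in the second part. This gives
\[
U_{s'}\le e^{(\theta-\theta')T_s}U_s+e^{-\theta'T_s}/\theta'\le Ce^{-\theta'T_s},
\]
that is, $T_{s'}\ge T_s-C$. Finally, $T_s(o)\ge-C$, and $T\ge T_s-C$ because $u\ge1/2$ after the time $T+C$. The lemma follows by alternating \eqref{step} with changes of exponent.
\end{proof}

\subsection{The optimal subdivision}

\begin{lemma}\label{sub}
The points and exponents in Lemma~\ref{chain} can be chosen with $N\le Cn$ in such a way that
\begin{gather}
|E_{s_j}(y_{j-1},y_j)|\le C,\qquad E_{s_j}(y_{j-1},y)\le Cn\quad\text{for }y\in[y_{j-1},y_j],\label{bal}\\
\sum_{j=1}^N\frac{L_{s_j}(y_{j-1},y_j)}{\mu+s_j}=\cT(x)+O(n).\label{val}
\end{gather}
\end{lemma}

\begin{proof}
Call $y\in[o,x]$ \emph{$K$-optimal for $s$} if $E_s(o,y)\ge\max_{[o,x]}E_s(o,\cdot)-K$. Divide $I$ into $n^3$ equal steps, running down from $s_+$ to $s_-$. To each node assign a $C$-optimal point. By Lemma~\ref{ends} we may assign $o$ to $s_+$ and $x$ to $s_-$.

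Suppose that $y$ is assigned to $s$, and that a point $z$ beyond $y$ is assigned to some $s'>s$. Then $E_s(y,z)\ge E_{s'}(y,z)\ge-C$, so $z$ is also $C$-optimal for $s$, with a larger constant. We may therefore replace each point by the farthest one assigned so far. The points now move monotonically from $o$ to $x$.

Keep every $n^2$-th node, and keep both ends of each step on which $\lfloor|oy|/n^2\rfloor$ changes. This leaves nodes $s_+=a_0>\dots>a_N=s_-$ with points $y_0,\dots,y_N$, where $N\le Cn$. Two consecutive nodes are either one step apart, or satisfy $a_{j-1}-a_j\le C/n$ and $|y_{j-1}y_j|\le n^2$. In both cases,
\begin{equation}\label{area}
(a_{j-1}-a_j)\,|y_{j-1}y_j|\le Cn .
\end{equation}

Let $s\in[a_j,a_{j-1}]$. We claim that $y_{j-1}$ and $y_j$ are both $Cn$-optimal for $s$. If $y$ precedes $y_{j-1}$, then $E_s(y,y_{j-1})\ge E_{a_{j-1}}(y,y_{j-1})\ge-C$. If $y$ follows $y_j$, then $E_s(y_j,y)\le E_{a_j}(y_j,y)\le C$. If $y$ lies between them, Lemma~\ref{pot}(iii) and \eqref{area} give
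\[
E_s(y_{j-1},y)\le E_{a_{j-1}}(y_{j-1},y)+Cn\le Cn,\qquad E_s(y,y_j)\ge E_{a_j}(y,y_j)-Cn\ge-Cn .
\]
This proves the claim.

The quantity $E_s(y_{j-1},y_j)$ is at most $C$ for $s=a_{j-1}$ and at least $-C$ for $s=a_j$. By continuity, some $s_j\in[a_j,a_{j-1}]$ satisfies \eqref{bal}. Put $s_0=s_+$ and $s_{N+1}=s_-$. Since $\partial_s\big(L_s/(\mu+s)\big)=E_s/(\mu+s)^2$, summation by parts shows that the sum in \eqref{val} equals
\[
\frac{L_{s_-}(o,x)}{\mu+s_-}+\sum_{j=0}^N\int_{s_{j+1}}^{s_j}\frac{E_s(o,y_j)}{(\mu+s)^2}\dd s+O(N).
\]
By the claim, $y_j$ is $Cn$-optimal for all $s\in[s_{j+1},s_j]$. This gives \eqref{val}.
\end{proof}

Lemmas~\ref{chain} and~\ref{sub} prove that $T(x)\ge\cT(x)-Cn$.

\subsection{Following the subdivision}

The next lemma moves a small mass across one piece. We are free to choose the sign of the error in the travel time, and this will keep the errors from accumulating.

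\begin{lemma}\label{block}
Let $n$ be large, $s\in I$, $\theta=\mu+s$, $|yz|\le n^2$ and $t_0\ge1$. Assume that $u(y,t_0)\ge\eps$, where
\begin{equation}\label{small}
\log\eps+\max_{w\in[y,z]}E_s(y,w)\le-5n\log n .
\end{equation}
Then, for either choice of sign, there is $t\ge0$ such that
\[
-C\le\pm\big(t-\tau_s(y,z)\big)\le Cn\log n,\qquad u(z,t_0+t)\ge n^{-5}\eps\,e^{\theta t-L_s(y,z)} .
\]
\end{lemma}

\begin{proof}
If $|yz|\le2$, take $t=2$ and use Harnack's inequality. Assume now that $|yz|>2$. By Lemma~\ref{growth}, $u(\cdot,t_0+1)\ge\kappa\eps\mathbf 1_{B(y,1)}$. Let $\underline u$ solve \eqref{KPP} with this last function as datum, and let $v\ge\underline u$ solve $v_t=\Delta v+\mu v$ with the same datum. For all $s$ in a neighborhood of $I$,
\begin{equation}\label{V}
V_s(w):=\int_0^\infty e^{-(\mu+s)t}v(w,t)\dd t\asymp\eps\,g_s(y,w),\qquad v(w,t)\le Ce^{(\mu+s)t}V_s(w),
\end{equation}
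where the second bound is proved like \eqref{lin}.

\textsc{Step 1: arrival times.} Let $\pi$ be the probability measure $e^{-\theta t}v(z,t)\dd t/V_s(z)$, and write $\tau=\tau_s(y,z)$. The mean $\bar t$ of $\pi$ is an average of $\tau_s(\cdot,z)$ over $B(y,1)$, so $\bar t=\tau+O(1)$. By \eqref{V} and Lemma~\ref{pot}(iii),
\[
\int e^{\mp(t-\tau)/n}\dd\pi\le C\exp\big(\pm\tau/n+L_s(y,z)-L_{s\pm1/n}(y,z)\big)\le C .
\]
Thus $\pi$ has variance at most $Cn^2$, and $\pi(|t-\tau|>3n\log n)\le Cn^{-3}$. Cantelli's inequality gives $\pi(\pm(t-\bar t)\ge-1)\ge\kappa n^{-2}$. Hence $\pi(J)\ge\kappa n^{-2}$, where
\[
J:=\{t\ge0:\ \pm(t-\bar t)\ge-1,\ |t-\tau|\le3n\log n\}.
\]

\textsc{Step 2: the nonlinear error.} Put $\delta=1/n$ and define $s'$ by $\mu+s'=\theta/(1+\delta)$. We have $\mu\underline u-f(\underline u)\le C\underline u^2\le Cv^{1+\delta}$. Duhamel's formula and \eqref{V} then give
\[
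\int_0^\infty e^{-\theta t}(v-\underline u)(z,t)\dd t\le C\int G_s(z,w)V_{s'}(w)^{1+\delta}\dd w .
\]
By Taylor's formula and Lemma~\ref{pot}(iii),
\[
-(1+\delta)L_{s'}(y,w)\le-L_s(y,w)+\delta E_s(y,w)+C\delta^2|yw| .
\]
If $w'$ is the projection of $w$ on $[y,z]$, then $|yw|\le n^2+|ww'|$ and $E_s(y,w)\le E_s(y,w')+C(1+|ww'|)$. So \eqref{small} yields
\[
V_{s'}(w)^{1+\delta}\le Cn^{-5}\eps\,g_s(y,w)e^{C|ww'|/n}.
\]
Using \eqref{q}, we conclude that $\int_0^\infty e^{-\theta t}(v-\underline u)(z,t)\dd t\le Cn^{-3}V_s(z)$.

The two steps show that $\int_Je^{-\theta t}\underline u(z,t)\dd t\ge\kappa n^{-2}V_s(z)$. As $J$ has length at most $6n\log n$, it contains a time $t'$ with $\underline u(z,t')\ge n^{-4}\eps e^{\theta t'}g_s(y,z)$. Take $t=t'+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Cut the pieces given by Lemma~\ref{sub} into pieces of length at most $n^2$, which inherit their exponents. We obtain points $o=z_0,\dots,z_K=x$, with $K\le Cn$, and nonincreasing exponents, still called $s_k$. Put $S_k=\sum_{i\le k}E_{s_i}(z_{i-1},z_i)$. Each cut costs $O(1)$, and $\tau_s=(L_s+E_s)/(\mu+s)$. So \eqref{bal} and \eqref{val} give
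\begin{equation}\label{three}
S_{k-1}+\max_{[z_{k-1},z_k]}E_{s_k}(z_{k-1},\cdot)\le Cn,\qquad S_K\ge-Cn,\qquad\sum_{k=1}^K\tau_{s_k}(z_{k-1},z_k)\le\cT(x)+Cn .
\end{equation}

Start with $t_0=1$ and $\eps_0=e^{-An\log n}\le u(o,1)$, where $A\ge1$ is to be chosen. We apply Lemma~\ref{block} successively to get bounds $u(z_k,t_k)\ge\eps_k$. Let
\[
d_k=t_k-1-\sum_{i\le k}\tau_{s_i}(z_{i-1},z_i).
\]
At step $k$ we choose the sign opposite to that of $d_{k-1}$. Then $|d_k|\le Cn\log n+Ck\le Cn\log n$, and
\[
\log\eps_k=\log\eps_0-5k\log n+S_k+\sum_{i\le k}(\mu+s_i)(d_i-d_{i-1})=\log\eps_0+S_k+O(n\log n).
\]
Here we summed by parts, using the monotonicity of the $s_i$. The error term does not depend on $A$. If $A$ is large, the first bound in \eqref{three} therefore guarantees \eqref{small} at every step.

At the end, $\log\eps_K\ge-Cn\log n$ and $t_K\le\cT(x)+Cn\log n$. Lemma~\ref{growth} gives $T(x)\le\cT(x)+Cn\log n$.
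\end{proof}

\section{Spreading speeds: Proof of Theorem~\ref{B}}\label{speeds}

From now on $X$ covers the closed manifold $M$. By Lemma~\ref{pot}, $\Lambda_m(s)=\int F_s\dd m$. This function is $C^1$ and increasing, and it is positive by (G1) and (G4).

\begin{lemma}\label{conc}
For every $m\in\cM$ the function $\Lambda_m$ is strictly concave.
\end{lemma}

\begin{proof}
Let $s_1\ne s_2$ and $s=(s_1+s_2)/2$. Consider Green functions with a common pole $x_0$, and put $\psi=(G_{s_1}G_{s_2})^{1/2}$ and $\varphi=\log(G_{s_1}/G_{s_2})$. Away from $x_0$,
\[
(s-\Delta)\psi=\tfrac14|\nabla\varphi|^2\psi,\qquad\Delta\varphi+2\nabla\log\psi\cdot\nabla\varphi=s_1-s_2 .
\]
Testing the second equation with a bump function, we find that $\int_{B(w,1)}|\nabla\varphi|^2\ge\kappa$ whenever $|x_0w|\ge2$. The first equation gives $\psi\ge\frac14\int G_s(\cdot,w)|\nabla\varphi|^2\psi\dd w$.

Let $x_k$ be the point at distance $k$ on a ray from $x_0$, and set $b_k=\psi(x_k)/G_s(x_0,x_k)$. By (G1) and (G2), $b_k\ge\kappa\sum_{2\le j<k}b_j$. So $b_k$ grows exponentially, uniformly in the ray. This means that $\Lambda_m(s)\ge\frac12(\Lambda_m(s_1)+\Lambda_m(s_2))+\kappa$.
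\end{proof}

It follows that $e_m(s):=(\mu+s)\Lambda_m'(s)-\Lambda_m(s)$ is strictly decreasing. By Lemma~\ref{ends} it has a unique zero $s_m$, which lies in the interior of $I$. Hence
\[
\frac1{c(m)}=\max_{s\in I}\frac{\Lambda_m(s)}{\mu+s}=\frac{\Lambda_m(s_m)}{\mu+s_m},
\]
and $c$ is continuous on $\cM$. We write $s_L=s_{m_L}$.

\begin{proof}[Proof of Theorem~\ref{B}]
(i) Along the ray, $L_s(o,x)/r\to\Lambda_m(s)$ and $r^{-1}\max_{[o,x]}E_s(o,\cdot)\to\max\{e_m(s),0\}$. By dominated convergence, $\cT/r\to\Lambda_m(s_m)/(\mu+s_m)$. Now apply Theorem~\ref{A}.

(ii) Every limit of empirical measures on longer and longer segments belongs to $\cM$. Together with \eqref{lin}, this gives $T(x)\ge r/c_+-o(r)$ uniformly in $x$. For the same reason, for every $\eps>0$,
\[
L_s(y,z)/(\mu+s)\le(1/c_-+\eps)|yz|+C_\eps\qquad\text{for all }y,z\in X,\ s\in I .
\]
Inserting this in \eqref{val}, we get $T(x)\le r/c_-+o(r)$. Neither bound can be improved, by (i) and the density of closed orbits in $\cM$. Lemma~\ref{growth} translates these facts into the statement on radii.

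(iii) The equilibrium states of Lipschitz functions form a connected set of ergodic measures. Its closure contains the measure on any closed orbit $\gamma$, as one sees by taking $\psi=-q\operatorname{dist}(\cdot,\gamma)$ with $q\to\infty$. So every $c\in(c_-,c_+)$ equals $c(m)$ for some ergodic $m$. Equidistribution towards $m$ depends only on the $\Gamma$-orbit of the endpoint of a ray, and hence it holds in a dense set of directions.

By Lemma~\ref{growth}, $|T(x)-T(y)|\le C$ for $|xy|\le1$. Therefore the set of $\omega$ such that $|r/T(\gamma_\omega(r))-c|<1/k$ for some $r>k$ has dense interior. Intersect these sets over $k\in\mathbb N$ and over rational $c\in(c_-,c_+)$.

(iv) Let $v$ be the unit vector that points to $\gamma_\omega(\infty)$ from an independent uniform point of $B(o,1)$. Its law is absolutely continuous with respect to $m_L$, and $\gamma_v$ stays within distance $1$ of $\gamma_\omega$. So Birkhoff's theorem and (D2) apply to $L_s$ and $E_s$ along $\gamma_\omega$. This gives the first claim. It also gives the central limit theorem for $L_{s_L}(o,x)/(\mu+s_L)$, where $x=\gamma_\omega(r)$.

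It remains to show that the difference
\[
\cT(x)-\frac{L_{s_L}(o,x)}{\mu+s_L}=\int_{s_L}^{s_+}\frac{\max_yE_s(o,y)}{(\mu+s)^2}\dd s+\int_{s_-}^{s_L}\frac{\max_y(-E_s(y,x))}{(\mu+s)^2}\dd s+O(1)
\]
is $o(\sqrt r)$ in probability. Both maxima are nonnegative, and they decrease as $s$ moves away from $s_L$. At $s=s_L$ they are $O(\sqrt r)$ in probability, by (D2) and $e_{m_L}(s_L)=0$. At $s=s_L+\eps$ and $s=s_L-\eps$, respectively, they are maxima of ergodic integrals with negative mean. They are then bounded in probability; for the second one we use the invariance of $m_L$. The difference is thus $\eps\,O(\sqrt r)+O_\eps(1)$ in probability, and $\eps$ is arbitrary.

(v) For $a>0$ the function $w=e^{-ar}\Theta^{-1/2}$ satisfies $\Delta w=(a^2+Q)w$, with $Q=\Theta^{1/2}\Delta\Theta^{-1/2}$. By Lemma~\ref{theta}, $|Q|\le Q_0$ on $\{r\ge1\}$. For $s>Q_0$ we compare $G_s(o,\cdot)$ with these functions for $a^2=s\pm Q_0$. All of them tend to $0$ at infinity, so the maximum principle gives
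\[
r\sqrt{s-Q_0}-C_s\le L_s(o,\cdot)-\tfrac12\log\Theta\le r\sqrt{s+Q_0}+C_s,
\]
uniformly in $o$. Since $\log\Theta(x)=\int_o^xB+o(r)$, we obtain
\begin{equation}\label{wkb}
\sqrt{s-Q_0}\le\Lambda_m(s)-\chi(m)/2\le\sqrt{s+Q_0}.
\end{equation}
Hence $s=\Lambda_m(s)^2-\chi(m)\Lambda_m(s)+O(1)$, uniformly in $m$. This relation is trivial for bounded $s$, so it holds for all $s>-\lambda_1$. Consequently,
\[
\frac{\mu+s}{\Lambda_m(s)}=\Lambda_m(s)+\frac{\mu+O(1)}{\Lambda_m(s)}-\chi(m).
\]
For large $\mu$ the minimum is $2\sqrt\mu-\chi(m)+O(\mu^{-1/2})$. For bounded $\mu$ the claim holds because $0<c(m)\le\mu/\Lambda_m(0)\le C$.
\end{proof}

\section{Rigidity: Proof of Theorem~\ref{C}}\label{rig}

\subsection{The extremal speed}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
The first inequality follows from Theorem~\ref{B}(ii). If $X$ is symmetric, then $\lambda_1=h^2/4$, and the radial equation gives $\Lambda_m(s)=h/2+\sqrt{s+\lambda_1}$ for all $m$. Hence $c_-=c_0-h=\bar c$ in that case.

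\textsc{Step 1: the second inequality.} Put $\alpha=\bar c/2$, $s=\alpha^2-\lambda_1$ and $\Lambda=\alpha+h/2$. Since $\alpha^2+h\alpha=\mu-\lambda_1$, we have $\mu+s=\bar c\Lambda$. Let $p(q)=P(-qF_s)$. By (D3) and (G4),
\[
p(0)=h,\qquad p(2)\le-2\alpha=h-2\Lambda .
\]
Fix $q\in(h/\Lambda,2)$. By convexity, $p(q)\le h-q\Lambda<0$. For any $c>0$, \eqref{lin} gives
\[
\operatorname{vol}\{u(\cdot,t)\ge1/2\}\le Ce^{hct}+Ce^{q\bar c\Lambda t}\int_{r\ge ct}g_s(o,\cdot)^q\le Ce^{hct}+e^{(q\bar c\Lambda+p(q)c+o(1))t}.
\]
The choice $c=\bar c$ proves the inequality. If $p(q)<h-q\Lambda$, a slightly smaller $c$ shows that it is strict.

Suppose therefore that equality holds in the theorem. Then $p(q)=h-q\Lambda$, so $p$ is affine on $[0,2]$. By (D1), $F_s$ is cohomologous to $\Lambda$. This means that $G_s(o,\cdot)\asymp e^{-\Lambda r}$ for $r\ge1$.

\textsc{Step 2: the equality case.} On $\{r\ge1\}$ define $w=e^{\alpha r}G_s(o,\cdot)$ and $\beta=2\partial_r\log w+\Delta r$. Direct computation gives
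\begin{equation}\label{w}
\Delta w+\lambda_1w=\alpha\beta w,\qquad\operatorname{div}(w^2\nabla r)=\beta w^2 .
\end{equation}
By Step 1, $\psi:=\log w+hr/2$ is bounded. So the integral of $w^2$ over each sphere is $\asymp1$, by (D3). The functions $\nabla\log w$, $\beta$ and $\nabla\beta$ are bounded, by Lemma~\ref{theta} and elliptic estimates.

Let $A_R=\{2\le r\le R\}$. Let $\eta$ be a cutoff with bounded gradient, equal to $1$ on $A_R$ and supported in $\{1\le r\le R+1\}$. The form $\cQ(\varphi_1,\varphi_2)=\int(\nabla\varphi_1\cdot\nabla\varphi_2-\lambda_1\varphi_1\varphi_2)$ is nonnegative. By \eqref{w} and the divergence theorem,
\begin{gather*}
\cQ(\eta w,\eta w)=-\alpha\int_{A_R}\beta w^2+O(1)=O(1),\\
\cQ(\eta w,\eta\beta w)=-\alpha\int_{A_R}\beta^2w^2+O(1),\qquad\cQ(\eta\beta w,\eta\beta w)=O(R).
\end{gather*}
The Cauchy--Schwarz inequality for $\cQ$ yields $\int_{A_R}\beta^2w^2=O(R^{1/2})$. Integrating $\operatorname{div}(\psi w^2\nabla r)$, we deduce that
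\[
\int_{A_R}w^2\partial_r\psi=O(1)-\int_{A_R}\psi\beta w^2=O(R^{3/4}).
\]
Finally, $|\nabla w|^2\ge(\partial_r\psi-h/2)^2w^2\ge(h^2/4-h\partial_r\psi)w^2$. Therefore
\[
O(1)=\cQ(\eta w,\eta w)\ge\Big(\frac{h^2}4-\lambda_1\Big)\int_{A_R}w^2-O(R^{3/4}).
\]
As $\int_{A_R}w^2\asymp R$, this forces $\lambda_1\ge h^2/4$. By (D4), $X$ is symmetric.
\end{proof}

\subsection{Loss of roundness}

For a closed geodesic $\gamma$, let $\Lambda_\gamma$ and $\chi(\gamma)$ denote the quantities attached to the invariant measure it carries.

\begin{lemma}\label{an}
The function $\Lambda_\gamma$ is real analytic on $(-\lambda_1,\infty)$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to the axis of some $\zeta\in\Gamma$, of translation length $\ell$, and let $Y=X/\langle\zeta\rangle$. Let $\gamma(z(x))$ be the projection of $x$ on the axis. Then $\nabla z$ descends to $Y$, and it tends to $0$ at infinity because the curvature is negative. The spectrum of $-\Delta$ on $Y$ lies in $[\lambda_1,\infty)$, as one sees by lifting a test function to $X$ and cutting it off at large $|z|$. Hence
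\[
\mathcal P(\Lambda,s):=e^{-\Lambda z}(s-\Delta)e^{\Lambda z}:H^1(Y)\to H^{-1}(Y)
\]
is a compact perturbation of the isomorphism $s-\Delta$. It is a polynomial in $(\Lambda,s)$.

By (G3), the limits $k_\pm=\lim_{\rho\to\pm\infty}G_s(\cdot,\gamma(\rho))/G_s(\gamma(0),\gamma(\rho))$ exist. They solve $\Delta k_\pm=sk_\pm$ and satisfy $k_\pm\circ\zeta=e^{\pm\Lambda\ell}k_\pm$, with $\Lambda=\Lambda_\gamma(s)$. So $\varphi_\pm=e^{\mp\Lambda z}k_\pm$ are positive functions on $Y$. By (G2), $\varphi_\pm(x)\le Cg_s(x,\gamma(z(x)))$. They thus belong to $H^1(Y)$, by (G4) and gradient estimates. Moreover, $\mathcal P\varphi_+=0$ and $\mathcal P^*\varphi_-=0$.

If $\mathcal P\varphi=0$ with $\varphi$ real, Kato's inequality gives $\mathcal P|\varphi|\le0$. Testing with $\varphi_-$, we find $\mathcal P|\varphi|=0$, so $\varphi$ vanishes everywhere or nowhere. The kernel of $\mathcal P$ is therefore spanned by $\varphi_+$.

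Since $\langle\partial_s\mathcal P\varphi_+,\varphi_-\rangle=\int\varphi_+\varphi_->0$, the analytic implicit function theorem applies. Near $(\Lambda_\gamma(s),s)$, the set where $\mathcal P$ is not invertible is an analytic graph $s=S(\Lambda)$. Thus $S(\Lambda_\gamma(s))=s$ locally. As $\Lambda_\gamma$ is $C^1$, we have $S'\ne0$, and $\Lambda_\gamma=S^{-1}$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
By (D1) there are closed geodesics with $\chi(\gamma_1)\ne\chi(\gamma_2)$. The function $\Lambda_{\gamma_1}-\Lambda_{\gamma_2}$ is analytic, and by \eqref{wkb} it does not vanish for large $s$. Its zero set $\mathcal S$ is therefore finite or a sequence tending to $-\lambda_1$.

Suppose that $s_L\notin\mathcal S$. Then $F_{s_L}$ is not cohomologous to a constant, so $\sigma>0$ by (D2). By the strict convexity in (D1), the equilibrium state $m$ of $-B+F_{s_L}$ satisfies $\Lambda_m(s_L)>\Lambda_{m_L}(s_L)$. Hence $c(m)<c(m_L)$, and $c_-<c_+$.

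The equation $e_{m_L}(s_L)=0$ shows that $s_L\in\mathcal S$ only if
\[
\mu=\Lambda_{m_L}(s)/\Lambda_{m_L}'(s)-s\qquad\text{for some }s\in\mathcal S .
\]
By Lemma~\ref{ends}, the right-hand side tends to $\lambda_1$ as $s\downarrow-\lambda_1$. This completes the proof.
\end{proof}

\end{document}
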